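# One chain complex for the homotopy of the Klein-four norms of $\mathbb F_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillou, Keyes and Mehrle computed the $\mathbb Z\{1,\bar\rho\}$-graded homotopy Mackey functors of the Eilenberg–Mac Lane spectra of two norms of $\mathbb F_2$ for the Klein four-group. We give a short direct proof. Writing the cells of a representation sphere as monomials identifies both positive cones, and the duals of both negative cones, with spaces of polynomials. In degrees at least two, each space is cut out by at most four explicit linear equations. The same description gives the products.

## 1. Statement

Let $K$ be the Klein four-group, with subgroups $U_1,U_2,U_3=L,D,R$ of order two. Let $\sigma_i$ be the sign representation with kernel $U_i$. Put
$$\bar\rho=\sigma_1+\sigma_2+\sigma_3,\quad X_k=S^{k\bar\rho},\quad \mathbb F=\mathbb F_2,\quad N=N_e^K\mathbb F,\quad N_D=N_D^K\underline{\mathbb F}.$$
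For a finite Mackey functor $M$, write $M(U)=M(K/U)$ and $M^*=\operatorname{Hom}(M,\mathbb Q/\mathbb Z)$. Bredon homology is reduced, and $H_n$ denotes the value at $K$ of the Mackey functor $\underline H_n$. For $k\ge1$, the *positive* and *negative cones* of $HM$ consist of
$$\underline\pi_{n-k\bar\rho}HM=\underline H_n(X_k;M),\qquad \underline\pi_{-n+k\bar\rho}HM=\underline H^n(X_k;M)\cong\underline H_n(X_k;M^*)^*. \tag{1}$$
The last isomorphism holds because cellular cochains with coefficients in $M$ are dual to cellular chains with coefficients in $M^*$. For $k=0$ the only homotopy is $M$ itself, which we compute in Section 2.

The following Mackey functors have trivial Weyl actions and zero transfers, and vanish at all subgroups not mentioned. Here $T\subseteq\{L,D,R\}$.

- $\mathsf g$ is $\mathbb F$ at $K$.
- $\mathsf f_T$ is $\mathbb F$ at each member of $T$.
- $\phi_T$ is $\mathbb F^T$ at $K$ and $\mathbb F$ at each member of $T$. Its restrictions are the projections.
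- $\mathsf{mg}$ is $\mathbb F^2$ at $K$ and $\mathbb F$ at $L,D,R$. Its restrictions are the three nonzero functionals.
- $\mathsf n_D$ is $\mathbb F$ at $K,L,R$, with identity restrictions.

In [GKM], $\mathsf f_T$ and $\phi_T$ are written $\phi_T^*\underline f$ and $\phi_T^*\underline{\mathbb F_2}$.

**Theorem 1** ([GKM, Theorems A and B]). *Let $k\ge1$. The Mackey functor $\underline H_n(X_k;M)$ vanishes unless $0\le n\le 3k$. For $n\le k+1$ it is given by the table below. By (1), the duals of the last two columns give the negative cones.*

| | $M=N$ | $M=N_D$ | $M=N^*$ | $M=N_D^*$ |
|---|---|---|---|---|
| $n=0$ | $\mathsf g$ | $\mathsf g$ | $\mathsf g^3$ | $\mathsf g$ |
| $n=1=k$ | $\mathsf f_{LDR}$ | $\mathsf n_D\oplus\mathsf f_D$ | $\mathsf{mg}$ | $\mathsf n_D$ |
| $n=1<k$ | $0$ | $\mathsf g$ | $\mathsf g^2$ | $\mathsf g$ |
| $n=2,\ k=1$ | $0$ | $\mathsf f_D$ | $0$ | $0$ |
| $n=2=k$ | $\phi_{LDR}$ | $\phi_{LDR}$ | $\phi_{LDR}$ | $\phi_{LR}$ |
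| $n=2<k$ | $\mathsf g^3$ | $\mathsf g^3$ | $\mathsf g^3$ | $\mathsf g^2$ |
| $3\le n<k$ | $\mathsf g^{2n-2}$ | $\mathsf g^{2n-1}$ | $\mathsf g^{2n-2}$ | $\mathsf g^{2n-3}$ |
| $3\le n=k$ | $\phi_{LDR}\oplus\mathsf g^{2k-5}$ | $\phi_{LDR}\oplus\mathsf g^{2k-4}$ | $\phi_{LDR}\oplus\mathsf g^{2k-5}$ | $\phi_{LR}\oplus\mathsf g^{2k-5}$ |
| $3\le n=k+1$ | $\mathsf g^{2k-3}$ | $\phi_D\oplus\mathsf g^{2k-3}$ | $\mathsf g^{2k-3}$ | $\mathsf g^{2k-3}$ |

*For $n\ge k+2$, all four agree with*
$$\underline H_n(X_k;\underline{\mathbb F})\cong\begin{cases}\mathsf g^{2n+1}&0\le n<k,\\ \phi_{LDR}\oplus\mathsf g^{3k-n-2}&k\le n\le 3k-2,\\ \mathsf{mg}&n=3k-1,\\ \underline{\mathbb F}&n=3k.\end{cases}\tag{2}$$
*For $M=N$ or $N_D$, the quotient map $M\to\underline{\mathbb F}$ induces an isomorphism on $\underline\pi_{x+y\bar\rho}$ when $y<0$ and $x+y\ge2$, and when $y>0$ and $x+y\le-1$.*

The formula in [GKM, §5.2] has conflicting cases at $n=k=2$. The last column of the table gives the correct value there.

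### Previous work

The only earlier proof I know is that of [GKM]. It treats the four cones separately, using cofibre sequences for several auxiliary Mackey functors. It imports computations for $H\underline{\mathbb F}$ from Guillou–Yarnall [GY] and for $H\underline{\mathbb Z}$ from Slone [Sl]. It then settles connecting maps and extensions by comparing pairs of long exact sequences.

For constant coefficients, the groups are due to Holler–Kriz [HK] and the Mackey functors (2) to [GY]. The ring structure is due to Ellis-Bloor [EB], and Hausmann–Schwede [HS] extended the presentation of its positive part to all ranks. We recover the parts we need. The cell structure we use is standard. The observation that its high-dimensional cells are free appears in [Ke] and [GKM].

### What is new

We derive all four cones from one embedding theorem.

Call $M$ *admissible* if its Weyl actions are trivial, $M(e)=\mathbb F$, and each $U_i$ has one of the following types. In each case restriction to $e$ is reduction modulo 2, and $s_i=\operatorname{tr}_e^{U_i}(1)$.

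| type | 0 | 1 | 2 |
|---|---|---|---|
| $M(U_i)$ | $\mathbb Z/2$ | $\mathbb Z/4$ | $2\mathbb Z/4\mathbb Z$ |
| $s_i$ | $0$ | $2$ | $2$ |

Duality preserves type 1 and exchanges types 0 and 2. Restriction to $e$ defines a map of Mackey functors $\varepsilon:M\to\underline{\mathbb F}$.

Let $P^k\subset\mathbb F[x_1,x_2,x_3]$ consist of the polynomials of degree at most $k$ in each variable. Put
$$q=x_1x_2+x_2x_3+x_3x_1,\qquad V^k=P^k/qP^{k-1},$$
and let $V_n^k$ be the part of total degree $n$. Write $[m]u$ for the coefficient of a monomial $m$ in $u$. For $n\ge2$, define functionals on $V_n^k$ by
$$\alpha_i(u)=[x_i^n]u,\qquad \beta_i(u)=n[x_i^n]u+\sum_{j\ne i}[x_i^{n-1}x_j]u.$$
They are well defined, since $\alpha_i(qh)=0$ and $\beta_i(qh)=2[x_i^{n-2}]h=0$.

**Theorem 2.** *For $k\ge1$ we have $H_*(X_k;\underline{\mathbb F})=V^k$. If $M$ is admissible and $n\ge2$, then*
$$\varepsilon:\underline H_n(X_k;M)\longrightarrow\underline H_n(X_k;\underline{\mathbb F})$$
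*is injective. Its image at $K$ is defined by the equations*
$$\beta_i=0\ \text{ for $U_i$ of type 1},\qquad \alpha_i=\beta_i=0\ \text{ for $U_i$ of type 2}.$$
*At proper subgroups, $\varepsilon$ is an isomorphism for every $n\ge0$, with two exceptions. The source vanishes at $U_i$ if $n=k+1$ and $U_i$ has type 1 or 2, or if $n=k$ and $U_i$ has type 2.*

Because the answer is exhibited as a subfunctor, no extension problems arise. The proof uses cellular chains and no previous homotopy computation. Standard facts about Tambara functors are needed only to identify $N$ and $N_D$.

## 2. The coefficients

Let $\Omega$ be the Burnside Tambara functor. Put $s_i=[U_i/e]$, $t_i=[K/U_i]$ and $\tau=[K/e]$.

**Lemma 3.** *$N$ and $N_D$ are admissible quotients of $\Omega$, of types $(1,1,1)$ and $(1,0,1)$. Their top levels are*
$$N(K)=\mathbb Z/8\{1\}\oplus\mathbb Z/2\{t_1+2\}\oplus\mathbb Z/2\{t_3+2\},\qquad \tau=4,\quad t_1+t_2+t_3=-2,$$
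$$N_D(K)=\mathbb Z/4\{1\}\oplus\mathbb Z/2\{t_1+2\},\qquad \tau=0,\quad t_1=t_3,\quad t_2=2.$$

*Proof.* We follow the idea of [GKM] of presenting the norms as quotients of $\Omega$. Additive generators replace their Gröbner basis computation. We use three standard facts.

- On Tambara functors, the Mackey functor norm underlies the left adjoint to restriction [Ho, Theorem 2.3.3].
- The Burnside functor is the initial Tambara functor, and its norms are given by coinduction [Ta]. Across an inclusion of index two, the norms in $\Omega$ satisfy
$$\operatorname{nm}(u+v)=\operatorname{nm}(u)+\operatorname{nm}(v)+\operatorname{tr}(uv).\tag{3}$$
- One can form the quotient by a Tambara ideal, that is, a family of ideals closed under conjugation, restriction, transfer and norm [Na].

For $\{i,j,l\}=\{1,2,3\}$, coinducing two-element sets gives
$$\operatorname{nm}_e^{U_i}(2)=2+s_i,\qquad \operatorname{nm}_{U_i}^K(2)=2+t_i,\qquad \operatorname{nm}_{U_i}^K(s_i)=t_j+t_l.$$
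Hence (3) gives
$$\operatorname{nm}_{U_i}^K(2+s_i)=2+t_1+t_2+t_3+2\tau,\qquad \operatorname{nm}_{U_i}^K(2s_i)=(2t_j+\tau)+(2t_l+\tau).$$

Let $U=e$ or $D$. The formula for $\operatorname{nm}_e^D(2)$ shows that $\underline{\mathbb F}$ is the initial $U$-Tambara functor with $2=0$ at level $U$. By adjunction, $N_U^K\underline{\mathbb F}=\Omega/J_U$, where $J_U$ is the Tambara ideal generated by $2\in\Omega(U)$.

We claim that $J_e$ has the additive generators
$$2\ \text{ at }e;\qquad 2+s_i,\ 2s_i\ \text{ at }U_i;\qquad 2\tau,\ \ 2t_i+\tau\ (i=1,2,3),\ \ 2+t_1+t_2+t_3\ \text{ at }K,$$
and that $J_D$ has the further generators
$$2,\ s_2\ \text{ at }D;\qquad 2t_2,\ \tau,\ 2+t_2,\ t_1+t_3\ \text{ at }K.$$
Taking transfers and norms shows that these elements lie in the respective ideals.

Conversely, the spans are closed under transfer by inspection. They are closed under restriction: $\langle2+s_i,2s_i\rangle$ consists of all virtual $U_i$-sets of cardinality divisible by 4, and every generator at $K$ has cardinality 4 or 8. They are therefore ideals, since multiplication by an orbit is $\operatorname{tr}\circ\operatorname{res}$. By (3), closure under norms can be checked on additive generators, and the five norm formulas above do this. This proves the claim.

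The types can now be read off. In $N(K)$, doubling the last relation gives $4+3\tau=0$, so $\tau=4$. Eliminating $\tau$ and $t_2$ leaves exactly the relations $8=2(t_1+2)=2(t_3+2)=0$. The further relations for $N_D$ reduce to $4=0$ and $t_1=t_3$. ∎

Thus $N^*$ and $N_D^*$ have types $(1,1,1)$ and $(1,2,1)$. For $N$ and $N_D$, the map $\varepsilon$ is the quotient map of Theorem 1.

## 3. Proof of Theorem 2

Let $M$ be admissible. In each of the three types,
$$\ker\bigl(\varepsilon:M(U_i)\to\mathbb F\bigr)=\{0,s_i\},\qquad 2c=\varepsilon(c)s_i\quad\text{for }c\in M(U_i).\tag{4}$$

**The cells.** Filter $S^{k\sigma_i}$ by the subspheres $S^{p\sigma_i}$. Apart from the base point, the cells are the origin $\xi_0$ and, for $1\le p\le k$, two half-spaces $\xi_p,\gamma\xi_p$. Here $\gamma$ generates $K/U_i$. The boundaries are
$$\partial\xi_1=\xi_0,\qquad \partial\xi_p=(1-(-1)^p\gamma)\xi_{p-1}\quad(p\ge2).$$

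Give $X_k=S^{k\sigma_1}\wedge S^{k\sigma_2}\wedge S^{k\sigma_3}$ the product cell structure. Label a product of cells of dimensions $p_1,p_2,p_3$ by the monomial $x_1^{p_1}x_2^{p_2}x_3^{p_3}\in P^k$. An orbit of cells with isotropy $U$ contributes $M(U)$ to the Bredon chain complex at level $K$. There are four cases.

- The monomial $1$ labels a fixed cell and contributes $M(K)$.
- A pure power $x_i^p$ labels an orbit $K/U_i$ and contributes $M(U_i)x_i^p$.
- A monomial $m$ in exactly two variables labels one free orbit and contributes $\mathbb Fm$.
- A monomial $m$ in all three variables labels two free orbits and contributes $\mathbb Fm^+\oplus\mathbb Fm^-$. Switching one of the three half-spaces exchanges these orbits. We write $m=m^++m^-$.

The Bredon differential is the cellular boundary, with a transfer inserted whenever the isotropy grows. The product rule therefore gives
$$\begin{aligned}
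d(cx_i)&=\operatorname{tr}_{U_i}^Kc,\\
d(cx_i^p)&=(1-(-1)^p)\,c\,x_i^{p-1}&&(p\ge2),\\
d(x_i^px_j^{p'})&=\delta_{p',1}\,s_ix_i^p+\delta_{p,1}\,s_jx_j^{p'}&&(i\ne j;\ p,p'\ge1),\\
d(m^\pm)&=m/x_1+m/x_2+m/x_3.
\end{aligned}\tag{5}$$
Signs do not matter in the last two lines, since $M(e)=\mathbb F$. Lowering an exponent equal to 1 produces one face. Lowering a larger exponent produces two faces. In the third line these lie in the same orbit and cancel. In the fourth they lie in opposite orbits and add up to $m/x_i$.

**Cancellation.** Let $W$ be the span of the elements $m^+$. For a monomial $h\in P^{k-1}$, the last line of (5) says
$$d\bigl((x_1x_2x_3h)^+\bigr)=qh.$$
Multiplication by $q$ is injective, so $W\oplus dW$ is an acyclic subcomplex. Let $C(M)$ be the quotient by it.

As a graded group, $C(M)$ is $V^k$, except that the coefficient of $1$ lies in $M(K)$ and the coefficient of $x_i^p$ lies in $M(U_i)$. In particular, $C(\underline{\mathbb F})=V^k$, with zero differential. For general $M$, equations (4) and (5) give
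$$dc=\sum_i\beta_i(\varepsilon c)\,s_ix_i^{n-1}\qquad(c\in C_n(M),\ n\ge2).\tag{6}$$

**The top level.** Let $n\ge2$. Every boundary lies in the kernel of $\varepsilon:C_n(M)\to V_n^k$, because $V^k$ has zero differential. Conversely, this kernel is zero if $n>k$. If $n\le k$, then by (4) it is spanned by the boundaries
$$s_ix_i^n=d(x_i^nx_j),\qquad j\ne i.$$
So the kernel of $\varepsilon$ is exactly the group of boundaries. Hence $H_n(X_k;M)$ maps isomorphically onto the image of the cycles.

An element $u\in V_n^k$ lifts to a chain exactly when $\alpha_i(u)=0$ for each $U_i$ of type 2. By (6), a lift is a cycle exactly when $\beta_i(u)=0$ for each $U_i$ of type 1 or 2. These are the asserted equations.

**Proper subgroups.** At $e$, the map $\varepsilon$ is the identity of the ordinary homology of $S^{3k}$. As a $U_i$-space, $X_k$ is $S^k\wedge S^{2k\sigma}$, where $\sigma$ is the sign representation. Its standard complex, in degrees $k,\dots,3k$, is
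$$M(U_i)\xleftarrow{\ s_i\ }\mathbb F\xleftarrow{\ 0\ }\mathbb F\xleftarrow{\ 0\ }\cdots\xleftarrow{\ 0\ }\mathbb F.\tag{7}$$
For constant coefficients, the homology is $\mathbb F$ in each of these degrees. For general $M$, the homology in degree $k$ is $M(U_i)/\langle s_i\rangle$. By (4) this injects into $\mathbb F$, and it vanishes exactly for type 2. The homology in degree $k+1$ vanishes exactly when $s_i\ne0$. In higher degrees $\varepsilon$ is the identity. ∎

## 4. Proof of Theorem 1

### Constant coefficients

The Poincaré series of $V^k$ is
$$\frac{(1-z^{k+1})^3-z^2(1-z^k)^3}{(1-z)^3}=\frac{1+z-3z^{k+1}+z^{3k+2}}{(1-z)^2}.$$
So $\dim V_n^k$ is $2n+1$ for $0\le n\le k$, and $3k-n+1$ for $k\le n\le3k$.

A monomial $m=x_1^{p_1}x_2^{p_2}x_3^{p_3}$ is the sum of all top cells of the subsphere $S^{p_1\sigma_1+p_2\sigma_2+p_3\sigma_3}$. It therefore represents the fundamental class of that subsphere.

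If $p_i<k$, the inclusion of the subsphere is $U_i$-nullhomotopic, since the complementary representation has a nonzero $U_i$-fixed vector. If $p_i=k$, the subsphere can be taken as a skeleton in (7), so its fundamental class is the generator. Thus restriction to $U_i$ is the functional
$$r_i(m)=\begin{cases}1&p_i=k,\\0&p_i<k.\end{cases}$$
All restrictions from $K$ are onto, so the Weyl actions are trivial. The transfers vanish, because $\operatorname{tr}\circ\operatorname{res}$ is multiplication by the index in any $\underline{\mathbb F}$-module.

For $n<3k$, a subfunctor of $\underline H_n(X_k;\underline{\mathbb F})$ is determined by its top level $Z$ and the set $T$ of order-two subgroups where it is nonzero. If the $r_i$ with $U_i\in T$ are independent on $Z$, the subfunctor is
$$\phi_T\oplus\mathsf g^{\dim Z-|T|}.\tag{8}$$

We now read off (2). For $n<k$, only the top level is nonzero. For $k\le n\le3k-2$ and each $i$, some monomial has $p_i=k$ and both other exponents smaller, so the $r_i$ are independent. For $n=3k-1$, the top level has dimension 2, and the three monomials restrict to $(0,1,1)$, $(1,0,1)$ and $(1,1,0)$. This gives $\mathsf{mg}$. For $n=3k$, the fundamental class of $X_k$ gives $\underline{\mathbb F}$.

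### Degrees $2\le n\le k+1$

Let $A$ be the set of subgroups of type 2, and let $B$ be the set of those of type 1 or 2. In the four columns of the table,
$$(A,B)=(\emptyset,LDR),\quad(\emptyset,LR),\quad(\emptyset,LDR),\quad(D,LDR).$$

For $n\ge3$ and $j\ne i$, the monomial $x_i^{n-1}x_j$ is detected by $\beta_i$ and by no other $\beta$. So the $\beta_i$ are independent. For $n=2$, they vanish on squares, and $x_ix_j$ is detected by exactly $\beta_i$ and $\beta_j$. Their only relation is then $\beta_1+\beta_2+\beta_3=0$. The imposed $\beta$-equations thus have rank $b$, where $b=|B|$ for $n\ge3$ and $b=2$ for $n=2$.

These ranks are already attained on the monomials that are not pure powers, where every $\alpha_i$ vanishes. For $n\le k$ we have $\alpha_i(x_j^n)=\delta_{ij}$. So in that range the $\alpha_i$ are independent modulo the span of the $\beta_i$.

Theorem 2 and (8) now give the following, with complements taken in $\{L,D,R\}$.

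- If $2\le n<k$, the answer is $\mathsf g^{2n+1-|A|-b}$.
- If $2\le n=k$, then $r_i=\alpha_i$ and $T=A^c$. The answer is $\phi_{A^c}\oplus\mathsf g^{2k-2-b}$.
- If $3\le n=k+1$, then $\alpha_i=0$, $r_i=\beta_i$ and $T=B^c$. The answer is $\phi_{B^c}\oplus\mathsf g^{2k-3}$.
- If $n=2$ and $k=1$, then $\dim V_2^1=2=b$, so $Z=0$. The answer is $\mathsf f_{B^c}$.

These are the last six rows of the table.

### Degrees 0 and 1

By (5), $d_1:\bigoplus_iM(U_i)\to M(K)$ is the sum of the transfers. The boundaries in degree 1 are spanned by the elements $s_ix_i+s_jx_j$. In all four columns they form a group of order 4.

For $M=N$ or $N_D$, the image of $d_1$ is generated by the $t_i$. Since $\sum t_i=-2$, this image is $\ker\varepsilon$, and $H_0=\mathbb F$. By Lemma 3, $\ker d_1$ has order $64/16=4$ for $N$ and $32/4=8$ for $N_D$. So $H_1=0$ for $N$, while $H_1=\mathbb F\{x_1+x_3\}$ for $N_D$.

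For the dual coefficients $M^*$, the map $d_1$ is dual to the restriction $M(K)\to\bigoplus_iM(U_i)$. Every $t_j$ restricts to $2$ in every $M(U_i)$. So the image of this restriction is generated by $(1,1,1)$, and its kernel is
$$I=\mathbb F\{4,\ t_1+2,\ t_3+2\}\ \text{ for }N,\qquad I=\mathbb F\{t_1+2\}\ \text{ for }N_D.\tag{9}$$
Thus $H_0(X_k;M^*)=I^*$.

Identify $M^*(U_i)$ with $\mathbb Z/4$ or $2\mathbb Z/4\mathbb Z$ by evaluation at 1. Then $\sum c_ix_i$ is a cycle exactly when $\sum c_i=0$ in $\mathbb Z/4$. The cycles with all $c_i$ even are exactly the boundaries.

In all four columns, therefore, **$\varepsilon$ is also injective in degree 1**. Its respective images at $K$ are
$$0,\qquad\langle x_1+x_3\rangle,\qquad\langle x_1+x_2,\ x_1+x_3\rangle,\qquad\langle x_1+x_3\rangle.$$
If $n<k$, the lower levels vanish. If $n=k=1$, then $T=A^c$ and $r_i$ is the coefficient of $x_i$. This gives the first three rows of the table.

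### High degrees and the comparison maps

For $n\ge k+2$, all the $\alpha_i$ and $\beta_i$ vanish. By Theorem 2, $\varepsilon$ is then an isomorphism for every admissible $M$. This gives the remaining Mackey functors and the comparison in the positive cones.

For $M=N$ or $N_D$, the dual $\underline{\mathbb F}^*\to M^*$ of the quotient map commutes with $\varepsilon$. Its source and target have only types 1 and 2. When $n\ge k+1$, Theorem 2 imposes the same conditions for these two types, so the induced map on $\underline H_n$ is an isomorphism. Dualizing gives the comparison in the negative cones. ∎

## 5. Products

The charts in [GKM] also record products. Our description determines all products at level $K$.

First take constant coefficients. Fundamental classes multiply to fundamental classes. As noted in [HS], automorphisms of representation spheres act trivially, because $\pi_0^KH\underline{\mathbb F}=\mathbb F$ has only one unit. So $V^j\otimes V^k\to V^{j+k}$ is polynomial multiplication, where $V^0=\mathbb F$. The Euler class $a$ of $\bar\rho$ is $1\in V_0^1$. It acts injectively on each $V^k$, because $qh\in P^k$ forces $h\in P^{k-1}$.

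Now let $M=N$ or $N_D$. The dual $\underline{\mathbb F}^*\to M$ of $\varepsilon:M^*\to\underline{\mathbb F}$ induces
$$\theta:(V_n^k)^*=H^n(X_k;\underline{\mathbb F}^*)\longrightarrow H^n(X_k;M).$$
For $n\ge1$, this is the surjection dual to the embedding found above. For $n=0$, it sends the generator to $\tau$. The rest of the negative cone consists of the groups $H^0(X_k;M)=I$ of (9).

**Proposition 4.**

1. *Classes in the positive cone multiply as polynomials.*
2. *If $\lambda\in(V_n^k)^*$ and $u\in H_m(X_j;M)$, with $1\le j\le k$, then $\theta(\lambda)u=\theta(\lambda')$, where $\lambda'(h)=\lambda(uh)$.*
3. *On $H^0(X_k;M)=I$, multiplication by $a^j$ is the identity for $j<k$, and the inclusion $I\subset M(K)$ for $j=k$.*
4. *A product of two classes in the negative cone is zero. A product of classes from opposite cones is zero if it lands in the positive cone.*
5. *$M(K)$ acts on both cones through $\varepsilon:M(K)\to\mathbb F$.*

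*Proof.* Part 1 holds because $\varepsilon$ is multiplicative and is injective on the positive cone.

Since $M$ is a quotient of $\Omega$, every map of Mackey functors between $M$-modules is $M$-linear. Hence, for every class $v$,
$$\theta(\lambda)\,v=\theta(\lambda\cdot\varepsilon v).\tag{10}$$
The Kronecker pairing $\lambda(h)$ is the module product $\lambda\cdot h\in\pi_0^KH\underline{\mathbb F}^*=\mathbb F$. Part 2 follows by associativity.

Part 3 holds because multiplication by $a$ is restriction along $X_{k-1}\subset X_k$.

For part 4, let $v\in H^n(X_k;M)$ with $k\ge1$. Then $a^k\varepsilon(v)=0$, since $\pi_{-n}^KH\underline{\mathbb F}=0$ for $n>0$ and $\varepsilon(I)=0$. As $a$ acts injectively on each $V^j$, every product $\varepsilon(v)h$ landing in some $V^j$ vanishes. This proves the claim about opposite cones. By (10) and the Kronecker pairing, it also gives $\theta(\lambda)v=0$.

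It remains to multiply two classes from $I$. By part 3 we may do this in $M(K)$. Elements of $\ker\varepsilon\subset M(K)$ are sums of transfers, and elements of $I$ have zero restrictions. Frobenius reciprocity gives $I\cdot\ker\varepsilon=0$, and in particular $I^2=0$.

Part 5 follows from the injectivity of $\varepsilon$ on the positive cone, from (10), and from $I\cdot\ker\varepsilon=0$. ∎

In particular, we recover the features listed in [GKM, §6]:

- $\pi^K_{1-\bar\rho}HN=\pi^K_{2-\bar\rho}HN=0$.
- The elements $4$, $t_1+2$ and $t_3+2$ of $N(K)$ are infinitely $a$-divisible.
- $\pi^K_{1-\bar\rho}HN_D$ is generated by $x_1+x_3$.
- For both norms, $\pi^K_{2-2\bar\rho}$ has basis $x_1^2,x_2^2,x_3^2$. In [GKM] these generators are identified up to multiples of $a$.
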